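# Undamped oscillations of integrable turbulence generated from cnoidal waves by band-limited noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the focusing Nonlinear Schrödinger (NLS) equation show that modulational instability (MI) of a dn cnoidal wave makes the mean energies oscillate. The observed frequency is twice the maximal growth rate $\gamma_{\max}$, and the amplitude decays as a power of time. We calculate such oscillations exactly for finite-gap noise that occupies a subinterval of the unstable band. We prove that the potential energy then keeps an undamped spectral line as the number of modes tends to infinity, and we give its frequency and amplitude explicitly. The frequency lies below $2\gamma_{\max}$. As the subinterval fills the band, the frequency tends to $2\gamma_{\max}$ and the amplitude vanishes like the first power of the detuning, or like the power $5/4$ in the condensate limit. Under two further hypotheses, which we do not prove, the formulas give decay laws $t^{-1}$ and $t^{-5/4}$ and a logarithmic phase shift for weak broadband noise.

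## I. Introduction

Noise-induced MI is a basic example of integrable turbulence for the equation
$$
i\psi_t+\psi_{xx}+2|\psi|^2\psi=0. \tag{1}
$$
Agafontsev and Zakharov studied it numerically for the condensate [1] and for the cnoidal waves [2]
$$
\psi_{dn}=(a+b)\,\mathrm{dn}\Big((a+b)x;\ \frac{4ab}{(a+b)^2}\Big)\,e^{2i(a^2+b^2)t},\qquad 0<a<b. \tag{2}
$$
Their field equals $\sqrt2\,\psi$, and the condensate is the limit $a\to0$. We write the Zakharov–Shabat spectral parameter as $i\eta$ and put $u=\eta^2$. The unstable modes of (2) fill the band $a^2<u<b^2$ and grow at the rate [3]
$$
\gamma(u)=4\sqrt{(u-a^2)(b^2-u)},\qquad \gamma_{\max}=2(b^2-a^2).
$$

Let $M^{(4)}(t)$ be the spatial mean of $|\psi|^4$. The potential energy is $-M^{(4)}$, and the kinetic energy is $M^{(4)}$ plus a constant. According to [2], these quantities relax through oscillations of frequency $2\gamma_{\max}$ and amplitude $t^{-\alpha}$, with fitted exponents $1<\alpha<1.5$. Damped oscillations were later observed in optical fibers [4].

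Subsequent theory has mostly addressed the final stationary state. That state is modeled by a soliton condensate [5–7], and its kurtosis and intensity distribution are studied in [7–9]. Reference [7] also predicts the oscillation frequency analytically. We know of no calculation of the amplitude or of the nonlinear frequency shift.

Here we obtain both for band-limited noise. A small perturbation opens narrow gaps in the spectrum [10, 11], so we consider finite-gap solutions with branch points $\eta=\pm\sqrt{u_j}$, where $0<u_1<\dots<u_{2n}$. The bands and gaps are
$$
I_i=[u_{2i-1},u_{2i}]\ \ (1\le i\le n),\qquad G_i=(u_{2i},u_{2i+1})\ \ (1\le i<n),\qquad G_0=(0,u_1).
$$
Fix an interval $J=[u_-,u_+]\subset(a^2,b^2)$, and let $n\to\infty$ under three conditions.

* The points $u_1,u_2,u_{2n-1},u_{2n}$ tend to $a^2,u_-,u_+,b^2$.
* The inner bands $I_2,\dots,I_{n-1}$ have lengths between $c/n$ and $C/n$.
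* For $i\ge1$ we have $e^{-D_n}\le|G_i|\le n^{-3}$, where $D_n=n^{o(1)}$.

This is a condensate scaling in the sense of [6], with noise present only in $J$. The solutions with a given spectrum form a torus $\mathcal T_n$.

To state the result, put
$$
Z(u)=\big|(u-a^2)(u-u_-)(u-u_+)(u-b^2)\big|^{-1/2},
$$
$$
p=\frac{\pi}{2\int_{a^2}^{u_-}Z\,du},\qquad \ell=p\int_JZ\,du,\qquad w(u)=p\,\Big|\int_{a^2}^uZ\,du\Big|, \tag{3}
$$
$$
X_\pm=p\int_0^{a^2}u^{\pm1/2}\cosh w\;Z\,du,
$$
$$
Y_\pm=p\int_0^{a^2}u^{\pm1/2}\sinh w\;Z\,du+p\int_{a^2}^{u_-}u^{\pm1/2}\sin w\;Z\,du,
$$
and $\mathcal D=X_-Y_+-X_+Y_-$. The complete elliptic integrals $K$ and $E$ are written as functions of the modulus.

**Theorem.**

(i) *The torus $\mathcal T_n$ contains real initial conditions for which $(\psi,\psi_x)$ lies within $o(1)$ of the phase curve of the cnoidal wave (2), uniformly in $x\in\mathbb R$.*

(ii) *There are numbers $\omega_n$ and $F_n$, depending only on the spectrum, such that for almost every $(u_1,\dots,u_{2n})$ every solution on $\mathcal T_n$ satisfies*
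$$
\Big|\lim_{T\to\infty}\frac1T\int_0^TM^{(4)}(t)\,e^{i\omega_nt}\,dt\Big|=F_n .
$$

(iii) *As $n\to\infty$,*
$$
\omega_n\to\omega=8p<2\gamma_{\max},\qquad
F_n\to F=\frac{\omega\,b\,(u_-u_+)^{1/4}\,\mathcal D}{K(a/b)\,\sinh\ell}>0. \tag{4}
$$

At fixed $n$ some recurrence is automatic. The content of (4) is that one line of amplitude $2F$ survives when the number of modes diverges and the perturbation vanishes. In particular, the variance of $M^{(4)}$ over time is asymptotically at least $2F^2$, so this turbulence does not become stationary.

Section II expresses $F_n$ as a ratio of determinants, and Section III finds its limit. Section IV treats the dependence on $J$, $a$ and $b$, and ends with the conditional application to broadband noise. Section V summarizes. Appendix A proves (i) and the absence of resonances, and Appendix B contains the estimates for narrow gaps.

## II. Analytical methods

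### A. The isospectral torus

Let $N=2n$ and $q^*(\eta)=\overline{q(-\bar\eta)}$. For the moment allow any distinct $e_1,\dots,e_N$ with $\mathrm{Re}\,e_j>0$, and set $R=\prod_j(\eta-e_j)(\eta+\bar e_j)$. Consider the polynomial matrices
$$
L=\begin{pmatrix}f&g\\ g^*&-f\end{pmatrix},\qquad f=f^*=\eta^N+\dots,\quad g=\psi\eta^{N-1}+\dots,\quad f^2+gg^*=R .
$$
We use the following classical facts [12, 13]. These matrices form a real $N$-dimensional torus. Its translations are generated by the commuting flows
$$
\partial_sL=[U_s,L],\qquad U_s=i^{s-1}\big(\eta^sL/\sqrt R\big)_+,\qquad 0\le s<N,
$$
where $(\cdot)_+$ denotes the polynomial part. The flow $\partial_0$ rotates the phase of $\psi$. With $\partial_x=\partial_1$ and $\partial_t=2\partial_2$, the coefficient $\psi$ solves (1). We write $\langle\cdot\rangle$ for the uniform average over the torus.

The $x$-flow and the relation $f^2+gg^*=R$ give
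$$
\frac g{\sqrt R}=\frac\psi\eta+\frac{\psi_x}{2\eta^2}+\frac{g_3}{\eta^3}+\dots,\qquad
\frac f{\sqrt R}=1+\frac{|\psi|^2}{2\eta^2}+\frac{f_3}{\eta^3}+\frac{f_4}{\eta^4}+\dots, \tag{5}
$$
$$
g_3=\tfrac14\psi_{xx}+\tfrac12|\psi|^2\psi,\qquad f_4=\mathrm{Re}(\bar\psi g_3)-\tfrac18|\psi|^4-\tfrac18|\psi_x|^2 .
$$

Put $A=f+(g-g^*)/2=\prod_k(\eta-\mu_k)$ and $B=(g+g^*)/2$. Then $AA^*+B^2=R$, so the points $(\mu_k,B(\mu_k))$ lie on the curve $y^2=R$. The Lax equations give $\partial_sA=2(A_sB-B_sA)$, where $A_s,B_s$ are the same combinations of entries of $U_s$. Evaluating at $\mu_k$ and summing residues, we get
$$
\partial_s\sum_k\int^{\mu_k}\frac{\eta^r\,d\eta}{\sqrt R}=-2i^{s-1}\Big[\frac{\eta^{r+s}}{\sqrt R}\Big]_{-1},\qquad 0\le r<N. \tag{6}
$$
Here $[\cdot]_{-1}$ is the coefficient of the inverse first power in the expansion at infinity.

### B. Fourier coefficients as determinants

The next formula adapts the averaging method of Flaschka, Forest and McLaughlin [14] and Smirnov's quasi-classical form factors for KdV [15].

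Let $e_j=\sqrt{u_j}$. Join $-e_j$ to $e_j$ by nested arcs in the upper half-plane, and let $\mathsf a_j$ be the loop around the $j$-th arc. Let $dW$ be a linear combination of the differentials in (6) whose $\mathsf a_j$-periods lie in $2\pi\mathbb Z$. By (6), the phase
$$
\Phi=\sum_k\int_{e_k}^{\mu_k}dW
$$
is a linear function of the flow times. It vanishes at the point $A=\prod(\eta-e_j)$, $B=0$ of the torus.

We claim that $e^{i\Phi}$ is a character of the torus, and that for every set $\mathcal I$ of $N$ nonnegative integers
$$
\Big\langle e^{i\Phi}\,\frac{\det(\mu_k^r)_{r\in\mathcal I}}{\det(\mu_k^r)_{r<N}}\Big\rangle=
\frac{\det\Big(\oint_{\mathsf a_j}e^{i\int_{e_j}^\eta dW}\,\eta^r\,d\eta/\sqrt R\Big)_{r\in\mathcal I}}{\det\Big(\oint_{\mathsf a_j}\eta^r\,d\eta/\sqrt R\Big)_{r<N}} . \tag{7}
$$

First take $e_j=iy_j+\epsilon$ with $y_1<\dots<y_N$, small $\epsilon$ and straight cuts. On the imaginary axis $|A|^2+|B|^2=R$, so $A\to\prod(\eta-iy_j)$ uniformly on the torus as $\epsilon\to0$. Each $\mu_j$ therefore stays in an annulus on the curve with core $\mathsf a_j$.

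The function $e^{i\Phi}$ is single-valued on the product of these annuli, so it is a character. By (6), the uniform measure is a nonzero constant multiple of the holomorphic form $\det(\mu_k^r)_{r<N}\bigwedge_k d\mu_k/\sqrt{R(\mu_k)}$. In the product of annuli the torus is homologous to a nonzero multiple of $\mathsf a_1\times\dots\times\mathsf a_N$. Stokes' theorem now gives (7).

Next lengthen the cuts and bend their ends to the points $\pm\sqrt{u_j}$, keeping the cuts disjoint. The denominator of (7) never vanishes, because a differential with zero $\mathsf a_j$-periods has no residues, is holomorphic, and hence is zero. The torus, its period lattice and $dW$ depend real-analytically on the $e_j$. Both claims therefore persist by analytic continuation.

### C. The collective phase

From now on we work on the upper side of the real $u$-axis. Let $\rho=\prod_j(u-u_j)$, with $\sqrt\rho\sim u^n$ at infinity. Define
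$$
W(u)=-i\int_{u_1}^u\frac{P\,du}{\sqrt\rho},\qquad P=p\,u^{n-2}+\dots
$$
by requiring that $W$ change by $\pi/2$ across $I_1$ and by zero across each inner band. This determines a real polynomial $P$. There is no residue at infinity, so the change across $I_n$ is $-\pi/2$.

Thus $\mathrm{Re}\,W$ vanishes on the real axis outside $[u_1,u_{2n}]$ and equals $\pi/2$ on $G_1,\dots,G_{n-1}$. The function $\vartheta=\mathrm{Im}\,W$ is constant on each band. Hence $(2/\pi)\mathrm{Re}\,W$ is the harmonic measure of these gaps in the plane cut along the two exterior rays.

It follows that $p>0$ and that $\vartheta$ increases strictly along each gap. Let $\Delta_i$ be its increment on $G_i$, and put $\vartheta_i=\Delta_1+\dots+\Delta_i$ and $\ell=\vartheta_{n-1}$. By Appendix B, these $p$ and $\ell$ converge to the constants in (3), so we use the same letters.

The $\mathsf a_j$-periods of $dW$ are $\pm4\,\mathrm{Re}\,W(u_j)\in2\pi\mathbb Z$, as required. At infinity $dW\simeq-2ip\,d\eta/\eta^3$, and (6) gives
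$$
\partial_0\Phi=\partial_x\Phi=0,\qquad \partial_t\Phi=-8p .
$$
Define
$$
\omega_n=8p,\qquad F_n=\big|\langle e^{i\Phi}|\psi|^4\rangle\big| .
$$
By Appendix A, for almost every spectrum no other character has the same wavenumber and frequency as $e^{i\Phi}$. Averaging the absolutely convergent Fourier series of $|\psi|^4$ over $x$ and $t$ proves part (ii).

The number $F_n$ also has a meaning that needs no long-time limit. The uniform ensemble on $\{e^{i\Phi}=1\}$ is homogeneous in space and exactly periodic in time. The first harmonic of its fourth moment has amplitude $2F_n$.

### D. The fourth moment

Take $\mathcal I=\{0,\dots,N-1,N+1\}\setminus\{N-3\}$, and write $A=\eta^N+A^{(1)}\eta^{N-1}+\dots$. The ratio on the left of (7) is then the Schur function $A^{(1)}A^{(3)}-A^{(4)}$. By (5), its average over the phase of $\psi$ is
$$
\tfrac18\big(|\psi_x|^2-\mathrm{Re}(\bar\psi\psi_{xx})-|\psi|^4\big)+\text{const}.
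$$

Constants and $x$-derivatives are orthogonal to $e^{i\Phi}$. So is the energy density $|\psi_x|^2-|\psi|^4$, because its time derivative is an $x$-derivative and $\omega_n\ne0$. The left side of (7) therefore equals $\frac18\langle e^{i\Phi}|\psi|^4\rangle$.

On the right side of (7), odd and even powers of $\eta$ give two types of forms, with real polynomials $Q$:
$$
\text{type I: }\ \xi=-i\,\frac{Q\,du}{\sqrt\rho},\qquad\qquad \text{type II: }\ \xi=\frac{Q\,du}{\sqrt{u\rho}} .
$$
Type I is real on the bands and imaginary on the rest of the real axis. Type II is imaginary on the bands and real on the gaps.

Collapse each loop onto its arc and use the reflection $\eta\to-\bar\eta$, under which $W\to-\bar W$ and $\xi\to-\bar\xi$. The result is
$$
F_n=8\,|\det T|\,/\,|\det T^0|, \tag{8}
$$
with rows
$$
T_j(\xi)=\begin{cases}\mathrm{Re}\,C_j,& j=1,\,2n,\\ \mathrm{Im}\,C_j,&1<j<2n,\end{cases}\qquad
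C_j=\int_0^{u_j}\cos\big(W-W(u_j)\big)\,\xi,\qquad T_j^0(\xi)=\mathrm{Re}\int_0^{u_j}\xi .
$$
The columns correspond to $Q=u^r$, $0\le r<n$, for each type. The one exception is that in $T$ the type I column $u^{n-2}$ is replaced by $u^n$.

## III. Oscillations in the limit of many modes

### A. Factorization

The $n$ rows
$$
T_1,\qquad T_2,\qquad T_{2i}-T_{2i-1}=\mathrm{Im}\int_{I_i}\sin(\mathrm{Re}\,W)\,\xi\quad(2\le i<n)
$$
vanish on all forms of type I. Hence $|\det T|=\mathcal V\,\mathcal B_{II}$. Here $\mathcal B_{II}$ is the modulus of the determinant of these rows on type II. The factor $\mathcal V$ is that of the remaining rows, $V_i=T_{2i+1}$ $(1\le i<n)$ and $T_{2n}$, on type I.

Successive differences of the rows of $T^0$ are integrals of type I forms over bands and of type II forms over gaps. The band rows sum to $-\pi[Q/\sqrt\rho]_{-1}$. Thus $|\det T^0|=\pi\,\mathcal B_I\,\mathcal G_{II}$, where
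$$
\mathcal B_I=\Big|\det\Big(\int_{I_i}\frac{u^r\,du}{\sqrt\rho}\Big)_{\substack{1\le i<n\\ 0\le r\le n-2}}\Big|,\qquad
\mathcal G_{II}=\Big|\det\Big(\int_{G_i}\frac{u^r\,du}{\sqrt{u\rho}}\Big)_{0\le i,r<n}\Big| .
$$
Let $\mathcal G_I$ be defined like $\mathcal B_I$, with $G_i$ in place of $I_i$.

### B. The block of type I

The last two rows are integrals of $\sin(W-i\ell)\,\xi$ and $\cos(W-i\ell)\,\xi$. Extending them to the whole real axis does not change the relevant imaginary or real part. Closing the contour gives
$$
V_{n-1}=-\pi\big[\sinh(\vartheta-\ell)\,Q/\sqrt\rho\big]_{-1},\qquad T_{2n}=-\pi\big[\cosh(\vartheta-\ell)\,Q/\sqrt\rho\big]_{-1},
$$
where $\vartheta=\vartheta(\infty)+p/u+\dots$. Both rows vanish when $\deg Q\le n-2$. Their determinant on $u^{n-1},u^n$ has modulus $\pi^2p$. It remains to evaluate $V_1,\dots,V_{n-2}$ on $u^0,\dots,u^{n-3}$.

Let $\deg Q\le n-2$. On the gaps write $\xi=i\chi(\vartheta)\,d\vartheta$, and put $\beta_i=\int_{I_{i+1}}\cos(\mathrm{Re}\,W)\,\xi$. Then $V_i=V(\vartheta_i)$, where $\vartheta_0=0$ and
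$$
V(s)=\int_0^s\cosh(s-\vartheta)\,\chi\,d\vartheta-\sum_{\vartheta_i<s}\beta_i\sinh(s-\vartheta_i).
$$
In the sense of distributions on $(0,\ell)$,
$$
V''-V=\chi'-\sum_i\beta_i\,\delta_{\vartheta_i},\qquad V(0)=V(\ell)=0 .
$$

Let $\varphi_i$ be the continuous function supported on $[\vartheta_{i-1},\vartheta_{i+1}]$ that equals 1 at $\vartheta_i$ and solves $\varphi''=\varphi$ on both halves. Testing against it gives, for $1\le i\le n-2$,
$$
(\coth\Delta_i+\coth\Delta_{i+1})V_i-\frac{V_{i-1}}{\sinh\Delta_i}-\frac{V_{i+1}}{\sinh\Delta_{i+1}}=r_i(\xi):=\int\varphi_i'\,\chi\,d\vartheta+\beta_i . \tag{9}
$$
By induction on its size, the tridiagonal matrix on the left has determinant $\sinh\ell/\prod_i\sinh\Delta_i$.

Put $\chi_i=-i\int_{G_i}\xi$ and $r_0=\chi_1/\Delta_1$. For $\xi=dW$ we have $r_0=1$ and $r_1=\dots=r_{n-2}=0$. We may therefore add the row $r_0$ and the column $P$ without changing the modulus of the determinant of the $r_i$. That modulus equals $p\,\mathcal G_I\,|\det r_i(\xi_k)|$, where $\xi_1,\dots,\xi_{n-1}$ is the basis dual to the $\chi_i$.

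Write $r_i=\chi_i/\Delta_i-\chi_{i+1}/\Delta_{i+1}+\tilde r_i$. Then
$$
|\tilde r_i(\xi)|\le C\Delta_i\int_{G_i}|\xi|+C\Delta_{i+1}\int_{G_{i+1}}|\xi|+|\beta_i| .
$$
By (B1) and (B2), $\zeta_n:=\max_k\sum_i|\tilde r_i(\xi_k)|\to0$. Now use the row operations
$$
\Delta_j(r_0-r_1-\dots-r_{j-1})=\chi_j-\Delta_j\sum_{1\le i<j}\tilde r_i .
$$
They show that $|\det r_i(\xi_k)|\prod_j\Delta_j=|\det(1+\mathsf E)|$ with $|\mathsf E_{jk}|\le\Delta_j\zeta_n$. Expansion in principal minors gives
$$
|\det(1+\mathsf E)-1|\le\sum_{r\ge1}(\ell\zeta_n)^r\to0 .
$$
Since $\max\Delta_i\to0$, we also have $\prod_i(\sinh\Delta_i/\Delta_i)\to1$. Altogether,
$$
\mathcal V=\frac{\pi^2p^2}{\sinh\ell}\,\mathcal G_I\,(1+o(1)). \tag{10}
$$

### C. The blocks of type II

Write $\rho=S\sigma$ with $S=(u-u_1)(u-u_{2n})$. Put $S_J=(u-u_-)(u-u_+)$ and $\Pi=\prod_{i=1}^{n-1}c_i^{-1/2}$, where $c_i$ is the center of $G_i$. Each remaining determinant is a multiple integral of a Vandermonde determinant, with one variable for each row.

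In $\mathcal G_{II}$, the variables in the narrow gaps differ from the $c_i$ by at most $n^{-2}$ in total. Separating the variable in $G_0$, we find
$$
\frac{\mathcal G_{II}}{\Pi\,\mathcal G_I}\to\int_0^{a^2}\frac{du}{\sqrt{u(a^2-u)(b^2-u)}}=\frac{2K(a/b)}{b}. \tag{11}
$$

For the band determinants, let $v_i\in I_i$, $2\le i<n$, be random points with joint density proportional to
$$
\prod_{i<j}(v_j-v_i)\prod_i|\sigma(v_i)|^{-1/2}.
$$
Denote their expectation by $\mathbf E$, and put $m(u)=\prod_i(u-v_i)/\sqrt{\sigma(u)}$. Up to one common normalizing factor,
$$
\mathcal B_I=\mathbf E\Big[\prod_i|S(v_i)|^{-1/2}\int_{I_1}\frac{|m|\,du}{\sqrt{|S|}}\Big],
$$
$$
\mathcal B_{II}=\Big|\,\mathbf E\Big[\prod_i\frac{\sin\mathrm{Re}\,W(v_i)}{|v_iS(v_i)|^{1/2}}\ \det\Big(T_j\Big(\frac{u^r\,m\,du}{\sqrt{uS}}\Big)\Big)_{\substack{j=1,2\\ r=0,1}}\Big]\Big| .
$$

Appendix B gives the limit of each factor. The product of sines tends to 1 uniformly. The function $m$ tends to $S_J^{-1/2}$ in probability, and (B3) controls the integrals near the endpoint $u_2$. The remaining products are evaluated by (B4).

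The integral over $I_1$ therefore tends in mean to $\pi/(2p)$. In the limit, $W=iw$ on $(0,a^2)$ and $W=w$ on $(a^2,u_-)$. So the rows $T_1$ and $T_2$ tend, up to a common sign, to $(X_-,X_+)/p$ and $(Y_-,Y_+)/p$. Hence
$$
\frac{\mathcal B_{II}}{\Pi\,\mathcal B_I}\to(u_-u_+)^{1/4}\,\frac{2|\mathcal D|}{\pi p}. \tag{12}
$$

Substituting (10)–(12) into $F_n=8\mathcal V\mathcal B_{II}/(\pi\mathcal B_I\mathcal G_{II})$ gives the limit in (4), once we know that $\mathcal D>0$.

### D. The two strict inequalities

Let $w_0=w(0)$ and $N_\pm=Y_\pm\sinh w_0-X_\pm\cosh w_0$. Then $N_\pm$ is the integral of $u^{\pm1/2}$ against the signed measure
$$
-\cosh(w_0-w)\,|dw|\ \ \text{on }(0,a^2),\qquad \sinh w_0\,\sin w\,dw\ \ \text{on }(a^2,u_-). \tag{13}
$$
This measure has total mass zero, and its negative part lies to the left of its positive part. Therefore $N_+>0>N_-$, and
$$
\mathcal D=\frac{X_-N_+-X_+N_-}{\sinh w_0}>0. \tag{14}
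$$

Gauss's formula for the complete elliptic integral in (3) expresses the frequency as an arithmetic–geometric mean:
$$
\omega=4\,\mathrm{AGM}\Big(\sqrt{(u_+-a^2)(b^2-u_-)},\ \sqrt{(u_+-u_-)(b^2-a^2)}\Big).
$$
Both arguments are smaller than $b^2-a^2$, so $\omega<2\gamma_{\max}$. This completes the proof of part (iii).

## IV. Dependence on the noise band and the cnoidal wave parameters

### A. Narrow band

Let $J$ shrink to a point $u_0$. Then $p\to0$, $\ell\simeq4\pi p/\gamma(u_0)$ and $Y_\pm\to u_0^{\pm1/2}$. Hence $\mathcal D\simeq2pK(a/b)/(b\sqrt{u_0})$, and
$$
F\simeq\frac{\omega}{2\pi}\,\gamma(u_0).
$$
This is the Fourier coefficient of a train of short pulses, each of area $\gamma(u_0)$. It provides an independent check of (4), since for a single Akhmediev breather $\int(M^{(4)}-b^4)\,dt$ equals the growth rate.

### B. Wide band

Take the symmetric interval $2u_\pm=a^2+b^2\pm k'(b^2-a^2)$, with $k^2+k'^2=1$. Then (3) gives
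$$
\omega=\frac{\pi\gamma_{\max}}{K(k)},\qquad \ell=\frac{\pi K(k')}{K(k)}. \tag{15}
$$
As $k\to0$ the noise fills the band, $2\gamma_{\max}-\omega\simeq\gamma_{\max}k^2/2$, and $1/\sinh\ell\simeq k^2/8$. The frequency measured in [2] is thus the limiting value in this family.

To find the limit of $\mathcal D$, put $\kappa=a/b$, $u=a^2s^2$ and $y=e^{w-w_0}$. In the limit, $s^2+y^2=1+\kappa^2s^2y^2$ on $(0,a^2)$. On this curve
$$
\int_0^1\frac{dy}s=E(\kappa),\qquad \int_0^1s\,dy=\mathsf B:=\frac{E(\kappa)-(1-\kappa^2)K(\kappa)}{\kappa^2}.
$$
Consequently $X_+/\sinh w_0\to a\mathsf B$ and $X_-/\sinh w_0\to E/a$.

Because (13) has zero mass, we may replace $u^{\pm1/2}$ by $u^{\pm1/2}-a^{\pm1}$ in $N_\pm$. The interval $(a^2,u_-)$ then contributes $O(k^2\sinh w_0)$, which vanishes since $w_0\sim\ln(1/k)$. On $(0,a^2)$, dominated convergence gives
$$
N_+\to\frac a2\int_0^1(1-s)(1+y^{-2})\,dy=\frac{a(E-\mathsf B)}2,
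$$
$$
N_-\to\frac1{2a}\int_0^1(1-s^{-1})(1+y^{-2})\,dy=\frac{\kappa^2\mathsf B-E}{2a}.
$$
By (14), $\mathcal D\to(E^2-\kappa^2\mathsf B^2)/2$, which is positive because $\mathsf B<1<E$. We obtain an amplitude–frequency relation with no free constant:
$$
2F\simeq\mathcal C\,(2\gamma_{\max}-\omega),\qquad \mathcal C=b\sqrt{ab}\ \frac{E(\kappa)^2-\kappa^2\mathsf B^2}{2K(\kappa)}. \tag{16}
$$

The coefficient $\mathcal C$ vanishes for the condensate, where the two limits must be taken in the other order. As $a\to0$ at fixed $J$, we have $X_+\to0$ and $X_-\to\pi p/(b\sqrt{u_-u_+})$, while $Y_-$ stays bounded. Hence
$$
F\to\frac{2\omega p\,Y_+}{(u_-u_+)^{1/4}\sinh\ell}.
$$
If now $k\to0$, then $\sqrt u\simeq\sqrt{u_-}\sin w$ on $(0,u_-)$, so $Y_+\simeq\pi\sqrt{u_-}/4$. This gives
$$
2F\simeq\frac{\pi b^4}{4\sqrt2}\,k^{5/2}\ \propto\ (2\gamma_{\max}-\omega)^{5/4}. \tag{17}
$$

### C. Broadband noise: a conditional consequence

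This subsection is not a proof, and nothing above depends on it. Let noise of amplitude $e^{-\Lambda}$, $\Lambda\gg1$, cover the whole band. We make two hypotheses.

1. The interval $J(t)$ of saturated modes is selected by the dominant term of the multi-breather sum, as in Lax–Levermore theory [16].
2. Locally in time, the statistics are those of the periodic ensemble of Section II C with $J=J(t)$.

Under the first hypothesis, the mode $u$ has logarithmic amplitude $U(u)-\Lambda$. Here $U$ is $\gamma(u)t$ minus the Green potential of the breathers that have already passed. It is harmonic off $J(t)$ and the exterior rays, vanishes on the rays, and equals $\Lambda$ on $J(t)$. On the rest of the band it is smaller than $\Lambda$.

The solution is $U=4t\,\mathrm{Im}\int_{a^2}^u\sqrt{S_J/S}\,du$, where $J(t)$ is symmetric and
$$
E(k)-k'^2K(k)=\frac{\Lambda}{\gamma_{\max}t}.
$$
Thus $k^2\simeq4\Lambda/(\pi\gamma_{\max}t)$ at late times. By the second hypothesis and (15)–(17),
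$$
\text{phase}\simeq2\gamma_{\max}t-\frac{2\Lambda}{\pi}\ln t+\text{const},\qquad
\text{amplitude}\simeq\frac{2\mathcal C\Lambda}{\pi t}\quad(a>0).
$$
For the condensate the amplitude is proportional to $(\Lambda/t)^{5/4}$.

The exponents fitted in simulations are larger: from 1.08 to 1.23 for the main cnoidal example of [2], depending on the moment, and $3/2$ for the condensate [1]. Those runs had $\Lambda\approx11.5$, so corrections of relative size $\ln t/\Lambda$ are not small, and we have not computed them. The predicted ratio $5/4$ of the two exponents does not depend on the law $k(t)$. The ratio measured for the first moment is $1.5/1.23\approx1.22$.

## V. Conclusions

We have proved that arbitrarily weak band-limited perturbations of a dn cnoidal wave can generate integrable turbulence whose mean energies oscillate without damping, even with infinitely many excited modes. Formula (4) gives the frequency and amplitude for every dn wave and every interior noise band. The frequency $2\gamma_{\max}$ appears as the wide-band limit, and in that same limit the line disappears. Equations (16) and (17) show that it disappears at different rates for cnoidal waves and for the condensate.

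The theorem covers gaps that open along the imaginary spectral axis, and it concerns the fundamental harmonic of the energies. Other gap orientations and other moments are not treated. The broadband laws $t^{-1}$ and $t^{-5/4}$ remain conditional on the hypotheses of Section IV C.

## Appendix A: Perturbed cnoidal waves and resonances

**Proof of part (i).** Start from the point of the torus with
$$
B=0,\qquad A=(\eta-e_1)(\eta-e_{2n})\prod_{i=1}^{n-1}(\eta-e_{2i})(\eta+e_{2i+1}).
$$
The $x$-flow keeps the coefficients of $L$ real. For real $\eta$ inside a band we have $AA^*=R-B^2<0$, so $A$ does not vanish there. At $x=0$ the polynomial $A$ changes sign across each of the $2n-2$ narrow gaps $\pm[e_{2i},e_{2i+1}]$. It therefore has a zero in each of them for all $x$.

Dividing out these zeros, we obtain, uniformly in $x$ and in $|\eta|\ge2b$,
$$
\sqrt{S(\eta^2)}\;A/\sqrt R=(\eta^2+\alpha_1\eta+\alpha_2)\big(1+O(n^{-2})\big).
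$$
By (5), $|\alpha_1|+|\alpha_2|=O(1+\psi^2)$. So the coefficients of $\eta^{-1}$ and $\eta^{-2}$ on the left are $O(n^{-2}(1+\psi^2))$. Subtract $\psi$ times the first from the second and use (5) again:
$$
\psi_x^2+\psi^4-2(u_1+u_{2n})\psi^2+(u_{2n}-u_1)^2=O\big(n^{-2}(1+|\psi|^3)\big).
$$
This forces $\psi$ to be uniformly bounded. In the limit, the zero set of the left side consists of the two disjoint phase curves of $\pm\psi_{dn}$. Changing the sign of $\psi$ if necessary proves (i).

**Absence of resonances.** The phases of Section II B supply $N$ independent characters, so some power of any character has that form. Its differential is a sum of a type I and a type II form. The band integrals of the first and the gap integrals of the second are integer multiples of $\pi/2$. By (6), the frequency is determined by the first form and the wavenumber by the second.

Fix the integers $m_i$ for one of these forms, not all zero. If the bands shrink to points $b_i$, the type I form tends to a multiple of $\sum m_i\,du/(u-b_i)$. The frequency then tends to a nonzero multiple of $\sum m_ib_i$.

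If instead the gaps $G_0,\dots,G_{n-1}$ shrink to points $c_i$, the type II form tends to a multiple of
$$
\sum_i m_i\,\frac{\sqrt{u_{2n}-c_i}\;du}{(u-c_i)\sqrt{u-u_{2n}}}.
$$
The wavenumber then tends to a nonzero multiple of $\sum m_i\sqrt{u_{2n}-c_i}$.

Neither sum vanishes identically. By analyticity, each nontrivial character has zero wavenumber and zero frequency only on a null set of spectra. There are countably many characters, so almost every spectrum has no such resonance.

## Appendix B: Estimates for narrow gaps

Let $\Gamma$ be the closure of $G_1\cup\dots\cup G_{n-1}$, and let $J_n=[u_2,u_{2n-1}]$.

**Harmonic measure.** Take a disc centered on $J_n$ with radius $r$ between $CD_n/n$ and a small constant. It contains at least $cnr$ gaps. The uniform mixture of their equilibrium measures has logarithmic energy at most $\ln(1/r)+C+CD_n/(nr)$. Hence the part of $\Gamma$ in the disc has capacity at least $cr$.

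We use the standard estimate that such a set has harmonic measure bounded below in the disc of radius $4r$, when seen from the circle of radius $2r$ [17]. Apply it on dyadic scales. If $h\ge0$ is harmonic off $\Gamma$ in a fixed neighborhood of $J$ and vanishes on $\Gamma$, we obtain
$$
\sup_{J_n}h\le\varepsilon_n\sup h,\qquad \varepsilon_n=C(D_n/n)^\nu,\quad \nu>0 .
$$
By the maximum principle, the harmonic measure of $\Gamma$ and the Green functions of its complement converge to those of $J$.

In particular, $\mathrm{Re}\,W$ converges uniformly, and $dW\to-ip\,du/\sqrt{SS_J}$ off $J$, with $p$ given by (3). The measure $d\vartheta$ on the gaps is proportional to the Riesz measure of $\mathrm{Re}\,W$ near $J$. It therefore converges weakly to $pZ\,du$ on $J$, which has no atoms. This proves the convergence of $\ell$, together with
$$
\max_i\Delta_i\to0,\qquad 0\le\tfrac\pi2-\mathrm{Re}\,W\le C\varepsilon_n\ \text{ on }J_n,\qquad \varepsilon_nD_n\to0. \tag{B1}
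$$

**The dual basis.** The numerator of $\xi_k$ has a zero $z_i$ in each $G_i$ with $i\ne k$, and these are all its zeros. Thus
$$
|\xi_k|=\frac{C_k\,du}{\sqrt{|S(u)(u-u_{2k})(u-u_{2k+1})|}}\ \prod_{i\ne k}\frac{|u-z_i|}{\sqrt{|(u-u_{2i})(u-u_{2i+1})|}} .
$$
The factors other than that of the gap nearest to $u$ have product $1+O(n^{-2}\ln n)$. The nearest factor is bounded except within distance $|G_i|$ of its gap, where its integral is $O(|G_i|)$. Normalization gives $C_k=O(1)$, and so
$$
\int_\Gamma|\xi_k|\le C,\qquad \int_{J_n}|\xi_k|\le CD_n. \tag{B2}
$$

Since $dW=\sum_k\Delta_k\xi_k$, the total variation of $\mathrm{Re}\,W$ on $J_n$ is $O(D_n)$. Together with (B1), this yields
$$
\sum_{i=2}^{n-1}\max_{I_i}\big(\tfrac\pi2-\mathrm{Re}\,W\big)^2=O(\varepsilon_nD_n).
$$
Hence $\prod_i\sin\mathrm{Re}\,W(v_i)\to1$ uniformly.

**The random function $m$.** The $v_i$ interlace with the gaps, so $m$ is the Stieltjes transform of a probability measure on $\Gamma$. In particular, these functions form a normal family off $J$. For real $z'>u_+$ put
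$$
\Omega(z)=\frac{1}{z-z'}\,\mathbf E\,\frac{m(z)}{m(z')}.
$$
The integral of $\Omega$ over an inner band $I_j$ vanishes, because the full integrand is antisymmetric under $z\leftrightarrow v_j$. This is Heine's argument for orthogonal polynomials. Moreover, $\Omega$ is imaginary on $\Gamma$, is $O(z^{-2})$ at infinity, and has residue 1 at $z'$.

Therefore $-\mathrm{Re}\int\Omega\,dz$ is the Green function of the complement of $\Gamma$ with pole $z'$. Convergence of the Green functions gives
$$
\mathbf E\,\frac{m(z)}{m(z')}\to\sqrt{\frac{S_J(z')}{S_J(z)}} .
$$

For real $z,z'>u_+$, let $\mathsf X>0$ be the ratio $m(z)/m(z')$ divided by this limit. Exchanging $z$ and $z'$ shows that $\mathbf E(\mathsf X+\mathsf X^{-1}-2)\to0$, so $\mathsf X\to1$ in probability. Normality and $m\sim1/z$ now imply $m\to S_J^{-1/2}$ in probability, locally uniformly off $J$.

The same antisymmetry shows that $\mathrm{Re}\int\mathbf E\,m\,dz$ is the Green function with pole at infinity. Since $m$ has constant sign to the left of $u_2$,
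$$
\limsup_{n\to\infty}\ \mathbf E\int_{u_2-r}^{u_2}|m|\,du=O(\sqrt r). \tag{B3}
$$

Finally, let $\phi$ be analytic near $J$ and positive on it. Integrating $\ln\phi\;d\ln m$ around $J$ gives
$$
\frac{\prod_{i=2}^{n-1}\phi(v_i)}{\prod_{i=1}^{n-1}\phi(c_i)}\to\big(\phi(u_-)\phi(u_+)\big)^{-1/2} \tag{B4}
$$
in probability. By interlacing, this ratio is uniformly bounded.
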